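\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amsfonts,amssymb,eucal}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defini}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notat}[thm]{Notation}

\newcommand{\dq}{\mathrm{dist}_{qGH^*}}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\def\ca{{\mathcal A}}\def\cd{{\mathcal D}}\def\cg{{\mathcal G}}\def\ch{{\mathcal H}}
\def\ck{{\mathcal K}}\def\cl{{\mathcal L}}\def\cam{{\mathcal M}}\def\cn{{\mathcal N}}
\def\cv{{\mathcal V}}\def\br{{\mathbb R}}\def\fa{{\mathfrak A}}\def\fw{{\mathfrak W}}
\def\e{\varepsilon}\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title[Mass dependence of free local algebras]{The Mass Dependence of Free Local Algebras in the Dual Quantum Gromov-Hausdorff Distance}
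\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local von Neumann algebras of the free scalar field in four spacetime dimensions are endowed with the Buchholz-Wichmann norms $\|e^{-\beta H_m}A\Omega\|$. For a double cone, the dual quantum Gromov-Hausdorff distance between the algebras of masses $m<m'$ is shown to be comparable to $(m'^2-m^2)\log(e+1/m')$, uniformly for bounded masses. The upper bound holds for the Cauchy development of any bounded open subset of the time zero hyperplane. For an arbitrary bounded open region, continuity holds at a residual set of masses, but may fail at mass zero. This answers a question of Guido, Marotta, Morsella and Suriano.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

In this note we determine how fast the local algebras of the free scalar field vary with the mass, when they are compared through the distance $\dq$ of Guido, Marotta, Morsella and Suriano \cite{GMMS}.

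This distance is a von Neumann algebraic counterpart of those of Rieffel \cite{R} and Kerr \cite{Kerr}. It requires a norm on each algebra which metrizes the $w^*$-topology of the unit ball. For the algebra $\ca_m(O)$ of the field of mass $m$ in a bounded open region $O\subset\br^4$, such a norm is provided by the nuclearity map of Buchholz and Wichmann \cite{BW,BP}:
\begin{equation}\label{eq:norm}
\Lambda_m(A):=\|e^{-\beta H_m}A\Omega\|,\qquad A\in\ca_m(O).
\end{equation}
The main result of \cite{GMMS} on quantum fields, Thm.~3.3 there, is the continuity in $m$, without a rate, for the different norms $\|e^{-\beta H_m}\tau_m(A)\Omega\|$. Here $\tau_m:\ca_m(O)\to\ca_0(O)$ is the isomorphism of Eckmann and Fr\"ohlich\footnote{It identifies Weyl operators with the same Cauchy data, so we understand it for the regions $O_B$ defined below. It is not used in our proofs.} \cite{EF}. With those norms all observables are applied to the massless vacuum, and only the damping factor varies. The case of the intrinsic norms \eqref{eq:norm} is left as an open question at the end of \cite{GMMS}.

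We answer this question as follows. If $O$ is a double cone and $\beta,M>0$, there are constants $c,C>0$ such that, for $0\le m<m'\le M$,
\begin{equation}\label{eq:main}
c\le\frac{\dq\big((\ca_m(O),\Lambda_m),(\ca_{m'}(O),\Lambda_{m'})\big)}{(m'^2-m^2)\log(e+1/m')}\le C
\end{equation}
(Thm.~\ref{thm:main}). In particular the massless algebra is approached at the exact rate $m^2\log(1/m)$. The upper bound holds for the Cauchy development of every bounded open subset of $\br^3$ (Thm.~\ref{thm:upper}), while the lower bound is proved for double cones only. Some hypothesis on the region is needed even for continuity: it holds at a residual set of masses for every bounded open $O$, but it fails at $m=0$ for a union of two lightlike related shells (Thm.~\ref{thm:regions}).

Let us mention the closest results known to us, besides \cite{GMMS,EF}. Buchholz and Verch \cite{BV} identified the scaling limit of the massive field with the massless one, and Cor.~\ref{cor:scaling} gives a metric version of this fact for a single double cone. The continuity of the scaling limit in the sense of bundles of $C^*$-algebras is studied in \cite{CF}. Conti and Morsella \cite{CM} proved that the resolvents of the local one-particle modular operators are continuous in the mass in Hilbert-Schmidt norm. These works do not estimate $\dq$.

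The upper bound comes from differentiating $\Lambda_m$ on a fixed Weyl algebra. The lower bound has to take into account all possible identifications of the two algebras, and so it requires an invariant. We obtain one from the shape of the positive unit ball of $M_2(\ca_m(O))$ near a matrix unit, and we control its derivative through a one-particle variational problem. The last step uses the idea of Glaeser's inequality \cite{Gl}, that a nonnegative function has a small derivative where it is small.

\section{Two Estimates for the Distance $\dq$}

We first recall the definitions of \cite{GMMS}. A Lip-von Neumann algebra (LvNA) is a von Neumann algebra $\cam$ with a norm $L_\cam$ inducing the $w^*$-topology on bounded sets. For a unital $C^*$-algebra $\fa$, let $X_\fa:=\{x\in M_2(\fa):0\le x\le1\}$. Seminorms are extended to matrices by taking the maximum over the entries. A seminorm $J$ on $\cam\oplus\cn$ is \emph{admissible} if it restricts to $L_\cam$ and $L_\cn$. Then $\dq(\cam,\cn)$ is the infimum, over admissible $J$, of the Hausdorff distance for $J$ between $X_\cam\oplus0$ and $0\oplus X_\cn$. It is a metric on isomorphism classes \cite[Thm.~2.11]{GMMS}.

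Upper bounds will be derived from the following variant of the bridges of \cite{R}.

\begin{lm}\label{lm:bridge}
{\em Let $(\cam_i,L_i)$, $i=1,2$, be LvNA's, and $\pi_i:\fa\to\cam_i$ unital $*$-homomorphisms with $w^*$-dense ranges. If $|L_1(\pi_1A)-L_2(\pi_2A)|\le\e\|A\|$ for all $A\in\fa$, then $\dq(\cam_1,\cam_2)\le\e$.}
\end{lm}

\begin{proof}
Consider the seminorm
\[
J(x,y):=\inf_{A\in\fa}\big(L_1(x-\pi_1A)+L_2(y+\pi_2A)+\e\|A\|\big).
\]
The choice $A=0$ gives $J(x,0)\le L_1(x)$, and the hypothesis gives the opposite inequality. The same holds for $J(0,y)$, so $J$ is admissible. Moreover $J(\pi_1A,-\pi_2A)\le\e\|A\|$, and by Kaplansky's theorem $\pi_i(X_\fa)$ is $L_i$-dense in $X_{\cam_i}$.
\end{proof}

For lower bounds we introduce a family of invariants.

\begin{defini}\label{def:F}
{\em A LvNA is} Hilbertian {\em if $L(A)=\|TA\Omega\|$, with $\Omega$ a unit vector and $T$ a positive contraction fixing $\Omega$. In this case we set
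\[
(A,A'):=\la TA\Omega,TA'\Omega\ra,\quad \la A\ra:=(1,A)=\la\Omega,A\Omega\ra,\quad L^\circ(A)^2:=L(A)^2-|\la A\ra|^2.
\]
Given $r,b\in(0,1]$, we define
\[
g(x):=L^\circ(A)^2+rL^\circ(A^*)^2-b\la Q+rP\ra,\qquad x=\begin{pmatrix}1-P&A\\A^*&Q\end{pmatrix}\in X_\cam,
\]
and $F_{r,b}(\cam):=\sup_{x\in X_\cam}g(x)\ge0$.}
\end{defini}

With this notation, the diagonal entries of the inequality $x^2\le x$ read
\begin{equation}\label{eq:curv}
A^*A\le Q-Q^2,\qquad AA^*\le P-P^2.
\end{equation}

\begin{lm}\label{lm:invariant}
{\em There is an absolute constant $C$ such that, for Hilbertian LvNA's,}
\[
|F_{r,b}(\cam)-F_{r,b}(\cn)|\le C\,\dq(\cam,\cn).
\]
\end{lm}

\begin{proof}
Let $J$ be admissible, with Hausdorff distance less than $\e$. The point is to show that the two units are close. Let $Y_\cam,Y_\cn\subset\cam\oplus\cn$ be the positive parts of the unit balls of $\cam,\cn$, and let $z:=1_\cam-1_\cn$. Looking at the first matrix entry, we see that $Y_\cam$ and $Y_\cn$ are at Hausdorff distance at most $\e$. Hence so are $1_\cam-Y_\cam=Y_\cam$ and $1_\cam-Y_\cn=Y_\cn+z$. Therefore $Y_\cn$ and $Y_\cn+nz$ are at distance at most $2n\e$ for all $n$. As $Y_\cn$ is bounded, $J(z)\le2\e$.

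Consequently, if $A\in\cam$, $A'\in\cn$ are contractions with $J(A,-A')<\e$, then $|L_\cam(A+s)-L_\cn(A'+s)|\le3\e$ for all scalars $|s|\le1$. By polarization, $|\la A\ra-\la A'\ra|\le C\e$. Thus $|g(x)-g(y)|\le C\e$ whenever $x\in X_\cam$, $y\in X_\cn$ and $J(x,-y)<\e$.
\end{proof}

\section{Continuity with respect to the Mass}

\subsection{Cauchy data}
Let $\ch$ be the symmetric Fock space over $L^2(\br^3)$, with vacuum $\Omega$ and number operator $N$, and let $\cd:=\bigcap_nD(N^n)$. Set $\omega_m(p):=(p^2+m^2)^{1/2}$ and $H_m:=d\Gamma(\omega_m)$. For a bounded open $O\subset\br^4$, the vacuum is cyclic and separating for $\ca_m(O)$ \cite{Ar}, and $A\mapsto e^{-\beta H_m}A\Omega$ is compact on $\ca_m(O)$ \cite{BW,BP}. By \cite[Prop.~2.14]{GMMS}, $(\ca_m(O),\Lambda_m)$ is then a Hilbertian LvNA. These norms are understood from now on.

We fix $\beta>0$, $M\ge1$ and a nonempty bounded open set $B\subset\br^3$. We denote by $O_B$ the Cauchy development of $\{0\}\times B$, which is a double cone when $B$ is a ball. Let $V$ be the space of pairs $f=(f_0,f_1)$ of complex functions in $C^\infty_c(B)$. Let $\fw$ be the Weyl $C^*$-algebra over the real pairs, and $\fw^0$ the span of its generators $W(f)$.

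\begin{notat}
A \emph{dispersion law} is a radial measurable function $\omega$ with $|p|\le\omega(p)\le\omega_M(p)$. Given $\omega$, we put $H:=d\Gamma(\omega)$ and
\[
uf:=\tfrac1{\sqrt2}(\omega^{-1/2}\hat f_0+i\omega^{1/2}\hat f_1),\qquad vf:=\tfrac1{\sqrt2}(\omega^{-1/2}\hat f_0-i\omega^{1/2}\hat f_1).
\]
The field is $\Phi(f):=a^*(uf)+a(uf)$ for real $f$, extended by linearity. The representation $\pi(W(f)):=e^{i\Phi(f)}$ and the map $\Theta A:=e^{-\beta H}\pi(A)\Omega$ give a meaning to $\Lambda(A):=\|\Theta A\|$, $(A,A')$, $\la A\ra$ and $g$ on $\fw$. We use the following hermitian forms on $V$, identified with their quadratic forms:
\begin{gather*}
w(f):=\|uf\|^2,\qquad\bar w(f):=\|vf\|^2,\qquad\mu:=\tfrac12(w+\bar w),\\
\gamma(f):=\|e^{-\beta\omega}uf\|^2,\qquad\bar\gamma(f):=\|e^{-\beta\omega}vf\|^2.
\end{gather*}
Finally, $q(f):=\hat f_0(0)$, $\vartheta(m):=\log(e+1/m)$ and $\partial:=d/d(m^2)$. A subscript $m$ refers to $\omega=\omega_m$. Unless otherwise stated, $C,c$ are positive constants depending only on $B,\beta,M$.
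\end{notat}

It is standard that $\pi_m(\fw)''=\ca_m(O_B)$. The action of Weyl operators on $\Omega$ gives
\begin{equation}\label{eq:gram}
(W(f),W(f'))=\exp\big(-\tfrac12\mu(f)-\tfrac12\mu(f')+\gamma(f,f')\big).
\end{equation}
For $A=\sum_jc_jW(f^j)$, let $A_n:=\sum_jc_je^{-\mu(f^j)/2}(if^j)^{\otimes n}\in V^{\otimes n}$. Then
\begin{equation}\label{eq:wick}
\Lambda(A)^2=\sum_{n\ge0}\frac{\gamma^{\otimes n}(A_n)}{n!},\qquad\la A^*A\ra=\sum_{n\ge0}\frac{w^{\otimes n}(A_n)}{n!},
\end{equation}
and the same formulas with $\bar\gamma,\bar w$ give $\Lambda(A^*)^2$ and $\la AA^*\ra$.

Let $\|\cdot\|_{-s}$ be the norm of $H^{-s}\oplus H^{-s}$, and $\cv$ the completion of $V$ for $\|\cdot\|_{-1}$. Fix a real $\chi\in C_c^\infty(\br^3)$ equal to $1$ on $B$. Since $B$ is bounded, $\|f_1\|_2\le C\||p|^{1/2}\hat f_1\|_2$. Together with $f=\chi f$, this gives
\begin{equation}\label{eq:local}
\|f\|_{-1}^2\le C\mu(f),\qquad|\hat f(p)|\le C\la p\ra\|f\|_{-1},\qquad\|\hat f\|_{C^2(\{|p|\le1\})}\le C\|f\|_{-3},
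\end{equation}
where $\la p\ra:=(1+p^2)^{1/2}$.

We shall use two standard energy bounds, of the type of the $N_\tau$ estimates \cite{GJ}. The first is $\|a(\zeta)^n\Psi\|\le\|\omega^{-1/2}\zeta\|^n\|H^{n/2}\Psi\|$. The second says that, if $Z$ is one of the quadratic expressions $a^*\kappa a^*$, $a\kappa a$, $d\Gamma(\kappa)$, then
\begin{equation}\label{eq:quad}
\|Z\Psi\|\le C\big\|(1+\omega^{-1})^{1/2}\kappa(1+\omega^{-1})^{1/2}\big\|_{HS}\,\|(1+H)\Psi\|.
\end{equation}

\subsection{Derivations}
For $\ell\in\cv^*$, define $\delta_\ell$ on $\fw^0$ by $\delta_\ell W(f):=\ell(f)W(f)$. These derivations commute with each other. We set
\[
[A]_n:=\sup\{\|\Theta\delta_{\ell_1}\cdots\delta_{\ell_n}A\|:\|\ell_j\|\le1\}.
\]

\begin{lm}\label{lm:der}
{\em For every dispersion law,
\[
[A]_n\le C^n\sqrt{n!}\,\|A\|,\qquad\|(N+1)^{1/2}\Theta\delta_\ell A\|\le C\|\ell\|\|A\|.
\]
In particular $[\,\cdot\,]_n$ extends to $\fw$. For fixed $\omega$ and $n$, $[A]_n\to0$ if $A$ is bounded and $\pi(A)\to0$ strongly.}
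\end{lm}

\begin{proof}
Let $\|\ell\|\le1$. We may write $\ell(f)=\int(f_0y_0+f_1y_1)$ with $\|y_j\|_{H^1}\le1$. Then $\pi(\delta_\ell A)=[\Phi_\ell,\pi(A)]$ on $\cd$, where $\Phi_\ell:=\Phi(-\chi y_1,\chi y_0)$. Hence
\begin{equation}\label{eq:comm}
\Theta\delta_{\ell_1}\cdots\delta_{\ell_n}A=\sum_{I\subset\{1,\dots,n\}}\pm\,e^{-\beta H}\Phi_I\,\pi(A)\,\Phi_{I^c}\Omega,
\end{equation}
with $\Phi_I$ a suitably ordered product of the $\Phi_{\ell_j}$, $j\in I$.

If $\ell$ is real, then $\Phi_\ell=a^*(\zeta)+a(\zeta)$, with $\|(1+\omega^{-1/2})\zeta\|\le C$ because $|p|^{-2}$ is locally integrable. For real $s$, normal ordering and the first energy bound give
\[
\|e^{s\Phi_\ell}e^{-\beta H}\|=e^{s^2\|\zeta\|^2}\|e^{2sa(\zeta)}e^{-\beta H}\|\le e^{Cs^2}\sum_{k\ge0}\frac{(C|s|)^k}{\sqrt{k!}}\le\sqrt2\,e^{C's^2}.
\]
Taking $s=\pm\sqrt k$, we obtain $\|\Phi_\ell^ke^{-\beta H}\|\le C^k\sqrt{k!}$, which also bounds $\|\Phi_\ell^k\Omega\|$. By \eqref{eq:comm}, the first inequality holds when all $\ell_j$ are real and equal. Polarization and splitting into real and imaginary parts cost only a factor $C^n$.

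The vectors $\zeta$ range in a precompact set by Rellich's theorem, and hence so do the vectors $\Phi_{I^c}\Omega$. The operators $e^{-\beta H}\Phi_I$ are uniformly bounded, so the last assertion follows from \eqref{eq:comm}.

Finally, $a(p)\Theta A=ie^{-\beta\omega(p)}\Theta\delta_{u(p)}A$, where the functional $u(p):f\mapsto(uf)(p)$ has norm at most $C|p|^{-1/2}\la p\ra^2$. Replacing $A$ by $\delta_\ell A$, squaring and integrating over $p$ gives the second inequality.
\end{proof}

We call \emph{variation} a pair $(\nu,D)$ of hermitian forms of trace class on $\cv$. Its norm is the sum of the two trace norms. Write $D(f,f')=\sum_j\overline{\ell_j(f)}\ell_j'(f')$ with $\sum_j\|\ell_j\|\|\ell_j'\|=\|D\|_1$. Decomposing $\nu$ in the same way, we see that $\cl_\nu W(f):=-\frac12\nu(f)W(f)$ is a sum of products of two derivations. By \eqref{eq:gram}, the derivative of $(A,A')$ when $(\mu,\gamma)$ moves in the direction $(\nu,D)$ is
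\begin{equation}\label{eq:var}
\partial_{(\nu,D)}(A,A'):=(\cl_\nu A,A')+(A,\cl_\nu A')+\sum_j(\delta_{\ell_j}A,\delta_{\ell_j'}A').
\end{equation}
A special role will be played by the variation
\[
\xi:=(-|q|^2,-|q|^2).
\]

\begin{lm}\label{lm:taylor}
{\em Fix $\omega$. There are $\e_0>0$ and a bounded function $\eta$ on the unit ball of $\fw$, with $\eta(A')\to0$ as $\pi(A')\to0$ strongly, such that the following holds for all contractions $A,A'$. If $(\nu,D)$ is a variation of norm $\e$, then $|\partial_{(\nu,D)}(A,A')|\le\e\,\eta(A')$. If moreover $\e\le\e_0$, and $\mu+\nu$, $\gamma+D$ are the forms of a dispersion law $\tilde\omega$, then}
\[
\big|(A,A')_{\tilde\omega}-(A,A')-\partial_{(\nu,D)}(A,A')\big|\le\e^2\eta(A').
\]
\end{lm}

\begin{proof}
Expand \eqref{eq:gram} in powers of $D(f,f')$, $\nu(f)$ and $\nu(f')$. The term of degrees $(n,i,i')$ contributes to $(A,A')_{\tilde\omega}$ at most
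\[
\frac{\e^{n+i+i'}}{n!\,i!\,i'!}\,[A]_{n+2i}[A']_{n+2i'}.
\]
By Lm.~\ref{lm:der} and $(n+2i)!\le3^{n+2i}n!\,i!^2$, this is at most $(C\e)^{n+i+i'}$. Choose $\e_0\le1$ with $C\e_0\le1/2$. Let $\eta(A')$ be $\e_0^{-2}$ times the sum of the displayed terms at $\e=\e_0$, with $[A]_k$ replaced by its bound $C^k\sqrt{k!}$. Then $\eta(A')\to0$ by Lm.~\ref{lm:der} and dominated convergence.
\end{proof}

\subsection{The upper bound}
We now take $\omega=\omega_m$ with $0<m\le M$. Then
\[
\partial(uf)=-(4\omega^2)^{-1}vf=(k+k')vf,
\]
where $k$ and $k'$ are the restrictions of $-(4\omega^2)^{-1}$ to $|p|>1$ and $|p|\le1$. The first part is not a variation in the above sense, and will be implemented by a quadratic operator.

\begin{prop}\label{prop:deriv}
{\em (i) The map $m\mapsto\Theta_m$ is smooth on $(0,M]$. Each derivative is a finite sum of maps $A\mapsto S\pi_m(A)\Psi$, with $\|S\|$ and $\|\Psi\|$ locally bounded in $m$.

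(ii) There are linear maps $R_m:\fw\to\ch$, with $\|R_m\|\le C$, such that
\[
\partial(A,A')=\la R_mA,\Theta A'\ra+\la\Theta A,R_mA'\ra+\partial_{(\nu,D)}(A,A'),
\]
where
\begin{gather*}
\nu(f)=2\re\la uf,k'vf\ra,\qquad D(f)=2\re\la e^{-\beta\omega}uf,\zeta_f\ra,\\
\zeta_f:=e^{-\beta\omega}\Big(k'vf-\frac\beta{2\omega}uf\Big).
\end{gather*}
Moreover $(\nu,D)=j(m)\,\xi+O(1)$ in trace norm, uniformly in $m$, where the number $j(m):=\int_{|p|\le1}(4\omega^3)^{-1}dp$ satisfies $c\vartheta(m)\le j(m)\le C\vartheta(m)$.}
\end{prop}

\begin{proof}
We work in position space, where $vf=\overline{uf}$ for real $f$, and consider the real operator
\[
\kappa:=\omega^{-1/2}(k\chi+\chi k-\chi k\chi)\,\omega^{1/2}.
\]
Since $\chi f=f$, $\kappa$ agrees with $k$ on $\re uf$, and $\kappa^T$ agrees with $k$ on $\im uf$. So, if $\kappa_s,\kappa_a$ are the symmetric and antisymmetric parts of $\kappa$, then $\kappa_auf+\kappa_s\overline{uf}=kvf$. The skew-symmetric operator
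\[
Z:=d\Gamma(\kappa_a)+\tfrac12(a\kappa_sa-a^*\kappa_sa^*)
\]
therefore satisfies $[Z,\Phi(f)]=a^*(kvf)+a(kvf)$. By Duhamel's formula, $[Z,e^{i\Phi(f)}]$ is, on $\cd$, the derivative of $e^{i\Phi(f)}$ when $uf$ moves in the direction $kvf$.

In momentum space, the kernel of $k\chi+\chi k-\chi k\chi$ is bounded by $C\la p\ra^{-2}\la p-p'\ra^{-3}$. Hence the square of the Hilbert-Schmidt norm in \eqref{eq:quad} is at most
\[
C\int(|p|^{-2}+|p|^{-1})\la p\ra^{-3}dp<\infty.
\]
It follows that $R_mA:=e^{-\beta H}[Z,\pi(A)]\Omega$ satisfies $\|R_m\|\le C$. The remaining contributions to the derivative of \eqref{eq:gram} come from $k'$ and from $\partial e^{-\beta\omega}$, and they are the stated $\nu$ and $D$.

We have $2\re(\overline{uf}\,vf)=\omega^{-1}|\hat f_0|^2-\omega|\hat f_1|^2$ pointwise in $p$. By \eqref{eq:local}, $\|\hat f_0(p)-q\|_{\cv^*}\le C|p|$ for $|p|\le1$. Thus $\nu$ and $D$ differ from $-j(m)|q|^2$ by integrals of rank one forms whose norms are $O(|p|^{-2})$ near the origin and decay exponentially. This proves (ii).

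For (i), repeat the construction with $k+k'$ in place of $k$. For $m>0$ the same kernel estimate holds for $\kappa$ and all its derivatives, locally uniformly in $m$. So $\kappa$ is smooth in Hilbert-Schmidt norm, and $Z$ is smooth as a bounded map $D(N^{n+1})\to D(N^n)$, for every $n$. Now $\partial\pi(A)=[Z,\pi(A)]$ on $\cd$ for $A\in\fw^0$, and this formula can be iterated. Finally, $\partial^ie^{-\beta H}$ multiplies the $n$-particle component by a function bounded by $C_{i,m}n^ie^{-\beta mn}$, which absorbs all powers of $N$. The resulting formulas extend to $\fw$ by continuity.
\end{proof}

The norm of $\zeta_f$ may be of order $1/m$, so the Schwarz inequality is not sufficient to estimate $D$. The next lemma replaces it.

\begin{lm}\label{lm:oneparticle}
{\em $|D(f)|\le C\vartheta(m)\,\gamma(f)^{1/2}\|f\|_{-3}$ for all $f\in V$.}
\end{lm}

\begin{proof}
Let $\|f\|_{-3}=1$, $q=q(f)$, $y:=e^{-\beta\omega}uf$ and $t:=\|y\|$. Then $t\le C_1$ for a constant $C_1$. By \eqref{eq:local}, for $|p|\le1$ both $y$ and $e^{-\beta\omega}vf$ have the form $(2\omega)^{-1/2}(q+O(\omega))$. Hence $\zeta_f$ differs from a fixed multiple of $q\,\omega^{-5/2}1_{|p|\le1}$ by a vector of norm at most $C\vartheta(m)^{1/2}$. It remains to prove that
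\[
|q|\,|I|\le C\vartheta(m)\,t,\qquad I:=\int_{|p|\le1}\omega^{-5/2}y\,dp.
\]
This is clear if $m\ge1$. Otherwise let $m\le\lambda\le1$. Integrating $|y|^2$ over $|p|\le\lambda$, and splitting $I$ at $\omega=\lambda$, we get respectively
\[
|q|\le C(\lambda+t/\lambda),\qquad|I|\le C\big(|q|\vartheta(m)+\lambda+t/\lambda\big).
\]
If $t\ge C_1m^2$, the choice $\lambda=(t/C_1)^{1/2}$ gives $|q|\le C\sqrt t$ and $|I|\le C\vartheta(m)\sqrt t$. If $t<C_1m^2$, the choice $\lambda=m$ gives $|q|\le Cm$, while $|I|\le Ct/m$ by the Schwarz inequality.
\end{proof}

We can now prove the main result of this Section.

\begin{thm}\label{thm:upper}
{\em Let $B\subset\br^3$ be bounded and open. For $0\le m<m'\le M$,
\begin{equation}\label{eq:uniform}
|\Lambda_m(A)-\Lambda_{m'}(A)|\le C(m'^2-m^2)\,\vartheta(m')\,\|A\|,\qquad A\in\fw,
\end{equation}
and therefore}
\[
\dq\big(\ca_m(O_B),\ca_{m'}(O_B)\big)\le C(m'^2-m^2)\log(e+1/m').
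\]
\end{thm}

\begin{proof}
Let $A\in\fw^0$ be a contraction and $m>0$. We claim that
\begin{equation}\label{eq:diffineq}
|\partial\Lambda_m(A)^2|\le C\vartheta(m)\Lambda_m(A).
\end{equation}
By Prop.~\ref{prop:deriv} and Lm.~\ref{lm:der}, the terms containing $R_m$ and $\cl_\nu$ satisfy this bound. The last term of \eqref{eq:var} equals
\[
\Sigma:=\sum_{n\ge1}\frac{(D\otimes\gamma^{\otimes(n-1)})(A_n)}{(n-1)!}.
\]
Let $\mathsf e(f):=\|f\|_{-3}^2$. By Lm.~\ref{lm:oneparticle}, $\pm D\le C\vartheta(m)(\frac sn\gamma+\frac ns\mathsf e)$ for all $s,n>0$. We use this in the $n$-th term of $\Sigma$. Denoting by $\delta_{p,i}$ the derivation associated with $f\mapsto\hat f_i(p)$, we get from \eqref{eq:wick}
\[
|\Sigma|\le C\vartheta(m)\Big(s\Lambda_m(A)^2+\frac1s\sum_{i=0,1}\int\la p\ra^{-6}\|(N+1)^{1/2}\Theta\delta_{p,i}A\|^2dp\Big).
\]
The integrand is at most $C\la p\ra^{-4}$, by Lm.~\ref{lm:der} and \eqref{eq:local}. Optimizing in $s$ proves \eqref{eq:diffineq}.

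By \eqref{eq:gram}, $\Lambda_m(A)$ is continuous at $m=0$. So \eqref{eq:diffineq} gives
\[
|\Lambda_m(A)-\Lambda_{m'}(A)|\le C\int_{m^2}^{m'^2}\vartheta(\sqrt s)\,ds.
\]
Since $\vartheta$ is decreasing, its mean over this interval is at most its mean over $[0,m'^2]$, which is at most $C\vartheta(m')$. Now \eqref{eq:uniform} follows by density, and Lm.~\ref{lm:bridge} applies.
\end{proof}

\section{Optimality for Double Cones}

\subsection{Reduction to one particle}
For $r\in(0,1]$ and a dispersion law $\omega$, set
\[
w_r:=w+r\bar w,\qquad\gamma_r:=\gamma+r\bar\gamma,\qquad a_r(\omega):=\sup_{f\in V\setminus\{0\}}\frac{\gamma_r(f)}{w_r(f)},
\]
and let $a_r(m):=a_r(\omega_m)$. The next two lemmas hold for any $B$. They show that $a_r$ is the value of $b$ at which $F_{r,b}$ becomes zero, provided $a_r$ is large enough. The parameter $r$ is introduced in order to meet this proviso.

\begin{lm}\label{lm:many}
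{\em There is $c_0\in(0,1)$, depending only on $B,\beta,M$, with the following property. Assume that $a_r(\omega)\le b\le1$, and that either $b\ge e^{-4\beta\inf\omega}$ or $b\ge1-c_0$. Then
\[
\Lambda^\circ(A)^2+r\Lambda^\circ(A^*)^2\le b\la A^*A+rAA^*\ra,\qquad A\in\fw.
\]
In particular $g\le0$ on $X_\fw$, by \eqref{eq:curv}.}
\end{lm}

\begin{proof}
Let $T_n:=bw^{\otimes n}-\gamma^{\otimes n}$ and $\bar T_n:=b\bar w^{\otimes n}-\bar\gamma^{\otimes n}$. By \eqref{eq:wick}, it suffices to show that $T_n+r\bar T_n\ge0$ for $n\ge1$. For $n=1$ this is the hypothesis $a_r\le b$. If $b\ge e^{-4\beta\inf\omega}$, both forms are positive for $n\ge2$.

For the other case we use the parallel sum \cite{AD}
\[
\sigma(f):=\inf_{f'\in V}\big(w(f-f')+\bar w(f')\big).
\]
It is a positive hermitian form, symmetric in $w,\bar w$. By \eqref{eq:local}, $|uf'|^2\le C|p|^{-1}\mu(f')$ for $|p|\le1$. Hence there is $c_0\in(0,1)$ such that $c_0\|(1-e^{-2\beta\omega})^{-1/2}uf'\|^2\le2\mu(f')$, and similarly for $v$. By the Schwarz inequality,
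\[
0\le(w-\sigma)(f)=\sup_{f'\ne0}\frac{|w(f',f)|^2}{2\mu(f')}\le c_0^{-1}(w-\gamma)(f).
\]
Since $T_n\ge-(1-b)\gamma^{\otimes n}$ and $1-b\le c_0$, we obtain
\[
T_{n+1}=\sigma\otimes T_n+(w-\sigma)\otimes T_n+(w-\gamma)\otimes\gamma^{\otimes n}\ge\sigma\otimes T_n.
\]
Likewise $\bar T_{n+1}\ge\sigma\otimes\bar T_n$. So $T_{n+1}+r\bar T_{n+1}\ge\sigma\otimes(T_n+r\bar T_n)$, and we conclude by induction.
\end{proof}

\begin{lm}\label{lm:test}
{\em For each $r$ there is $c_r>0$ such that $\sup_{X_\fw}g\ge c_r(a_r-b)^2$ whenever $b<a_r$.}
\end{lm}

\begin{proof}
Choose $f=f'+if''$, with $f',f''$ real, such that $w_r(f)=1$ and $\gamma_r(f)\ge(a_r+b)/2$. Note that $\mu(f)\le1/(2r)$. For $0<s\le1$, let $Y\in\fw^0$ be the element represented by $\sin(s\Phi(f'))+i\sin(s\Phi(f''))$. Then
\[
\pi(Y)\Omega=s\,uf+O(s^3),\qquad\pi(Y^*)\Omega=s\,u\bar f+O(s^3).
\]
Moreover $\pi(YY^*Y)\Omega$ and $\pi(Y^*YY^*)\Omega$ are $O(s^3)$, because $s^{-1}\pi(Y)$ and its adjoint are uniformly bounded from $D(N^{(n+1)/2})$ to $D(N^{n/2})$ for each $n$. All these estimates depend only on $r$.

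Consider the projection
\[
x:=\begin{pmatrix}1\\Y^*\end{pmatrix}(1+YY^*)^{-1}\begin{pmatrix}1&Y\end{pmatrix}\in X_\fw.
\]
Its entries satisfy $P\le YY^*$, $Q\le Y^*Y$ and
\[
A=Y-(1+YY^*)^{-1}YY^*Y,\qquad A^*=Y^*-(1+Y^*Y)^{-1}Y^*YY^*.
\]
Hence $g(x)\ge s^2(\gamma_r(f)-b)-C_rs^4$ for some $C_r\ge1$. Take $s^2=(a_r-b)/(4C_r)$.
\end{proof}

\subsection{The one-particle problem}
In the rest of this Section, $B$ is the ball of radius $R$ centered at the origin, and constants may also depend on $r$ and on the mass at which we are working. We describe Cauchy data by functions of time alone, as in the familiar decomposition of the massless field along the time axis \cite{BDL}.

\begin{lm}\label{lm:ball}
{\em (i) $a_r(m)<e^{-2\beta m}$, and $a_r(m)\to e^{-2\beta m}$ as $r\to0$.

(ii) Let $0<m<M$ and $\tilde\omega:=(\omega_m^2+h)^{1/2}$. Then $a_r(\tilde\omega)\le a_r(m)-ch$ for small $h>0$.

(iii) Let $m=0$ and $\tilde\omega:=\max(|p|,\lambda)$, with $h:=\pi\lambda^2/3$. Then $a_r(\tilde\omega)\le a_r(0)-ch$ for small $h>0$. Moreover, in trace norm, $(\tilde\mu-\mu_0,\tilde\gamma-\gamma_0)=h\xi+O(h^2)$.}
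\end{lm}

\begin{proof}
For $f\in V$, let $\rho_f$ be the image of the measure $(|uf|^2+r|vf|^2)dp$ under $\omega_m$. Its total mass is $w_r(f)$, and $\gamma_r(f)=\int e^{-2\beta E}d\rho_f$. By \eqref{eq:local} and $w_r\ge2r\mu$, its density on any bounded interval is at most a constant times $w_r(f)$. Consequently, if $\varphi\ge0$ is bounded away from zero outside each neighborhood of some point of $[m,\infty)$, then
\begin{equation}\label{eq:spread}
\int\varphi\,d\rho_f\ge c_\varphi\,w_r(f),\qquad f\in V.
\end{equation}

(i) The inequality is \eqref{eq:spread} for $\varphi=e^{-2\beta m}-e^{-2\beta E}$. The limit holds because $uV$ is dense in $L^2(\br^3)$, by the Reeh-Schlieder property.

To prepare for (ii) and (iii), let $a:=a_r(m)$ and $\e(E):=a-e^{-2\beta E}$. This function is increasing, and by (i) it vanishes at a point $E_0>m$. The form
\[
\Delta(f):=aw_r(f)-\gamma_r(f)=\int\e\,d\rho_f
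\]
is positive. The expansion in spherical harmonics is orthogonal for all our forms. So we may consider data with $\hat f_j(p)=Y(p)F_j(p^2)$, where $Y$ is a homogeneous harmonic polynomial of degree $n$.

Let $PW$ be the space of entire functions of exponential type less than $R$ which decrease rapidly on the real axis. By the Paley-Wiener theorem, the functions $z\mapsto F_j(z^2)$ belong to $PW$, and for $n=0$ all even elements of $PW$ occur in this way. Since $|\sqrt{z^2\pm m^2}|\le|z|+m$, the formula
\[
\psi(E):=F_0(E^2-m^2)+iEF_1(E^2-m^2)
\]
defines an element of $PW$, and for $n=0$ every element of $PW$ occurs. Up to a positive factor,
\begin{equation}\label{eq:sector}
\rho_f=(E^2-m^2)^n\rho_{\psi,m},\qquad d\rho_{\psi,m}:=\big(|\psi(E)|^2+r|\psi(-E)|^2\big)(E^2-m^2)_+^{1/2}dE,
\end{equation}
on $E>0$. In particular, for every $\psi\in PW$, the measure $\rho_{\psi,m}$ satisfies $\int\e\,d\rho_{\psi,m}\ge0$ and \eqref{eq:spread}.

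(ii) Put $m'^2=m^2+h$, $s:=E^2-m^2$ and $s_0:=E_0^2-m^2$. Then $\rho_{\psi,m'}=\theta\rho_{\psi,m}$, where $\theta(E):=(1-h/s)_+^{1/2}\le1$ is nondecreasing. For $h\le s_0/2$,
\[
|\theta(E)-\theta(E_0)|\ge\tfrac12|\theta(E)^2-\theta(E_0)^2|\ge\frac h2\Big|\min\Big(\frac2{s_0},\frac1s\Big)-\frac1{s_0}\Big|.
\]
Since $\e$ and $\theta-\theta(E_0)$ have the same sign, \eqref{eq:spread} gives
\[
\int\e\,d\rho_{\psi,m'}\ge\int\e\,(\theta-\theta(E_0))\,d\rho_{\psi,m}\ge ch\int d\rho_{\psi,m'}.
\]
For small $h$, the increasing function $\e-ch$ vanishes at some $E_1>m'$. Hence, for all $n\ge0$,
\[
\int(\e-ch)(E^2-m'^2)^nd\rho_{\psi,m'}\ge(E_1^2-m'^2)^n\int(\e-ch)\,d\rho_{\psi,m'}\ge0.
\]
By \eqref{eq:sector} for the mass $m'$, this is the assertion.

(iii) We first show that
\begin{equation}\label{eq:coercive}
\Delta(f)+|q(f)|^2\ge c\,w_r(f),\qquad f\in V.
\end{equation}
Suppose that $q(f)=0$, and that $f$ involves a single spherical harmonic. Then either $n\ge1$ or $\psi(0)=0$. In both cases $\psi_1:=E^{n-1}\psi\in PW$, and $\rho_f$ is proportional to $E^2\rho_{\psi_1,0}$. Thus $\int\e E^{-2}d\rho_f\ge0$, and by \eqref{eq:spread}
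\[
\Delta(f)\ge\int\e\,(1-E_0^2/E^2)\,d\rho_f\ge c\,w_r(f).
\]
By orthogonality, this holds for all $f\in\ker q$. In general, apply it to $f-q(f)f_*$, for a fixed $f_*$ with $q(f_*)=1$. The triangle inequalities for $\Delta^{1/2}$ and $w_r^{1/2}$ then give \eqref{eq:coercive}.

Next, the integrand of $\gamma_0(f)$ is
\[
\tfrac12e^{-2\beta|p|}\big(|p|^{-1}|\hat f_0|^2+|p||\hat f_1|^2-2\im\overline{\hat f_0}\hat f_1\big).
\]
Passing to $\tilde\omega$ affects only $|p|<\lambda$. It changes the coefficient of $|\hat f_0|^2$ by $\frac12(\lambda^{-1}-|p|^{-1})+O(\lambda)$, and the other coefficients by $O(\lambda)$. Expand $|\hat f_0(p)|^2$ at $p=0$ by means of \eqref{eq:local}. The linear term integrates to zero, and $\frac12\int_{|p|<\lambda}(\lambda^{-1}-|p|^{-1})dp=-h$. So $\gamma$ changes by $-h|q|^2+O(h^2)$ in trace norm. The same computation applies to $\bar\gamma$, $w$ and $\bar w$, which proves the last assertion.

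Finally, for $b=a-c'h$, these expansions and \eqref{eq:local} give
\[
b\tilde w_r-\tilde\gamma_r\ge\Delta+(1-a)h|q|^2-(c'h+Ch^2)w_r.
\]
For small $h$, the first two terms add up to at least $(1-a)h\,c\,w_r$, by \eqref{eq:coercive}. The right hand side is therefore positive if $c'$ and $h$ are small.
\end{proof}

\subsection{The lower bound}
Let $F_{r,b}(m):=F_{r,b}(\ca_m(O_B))$. By Kaplansky's theorem, it equals $\sup_{X_\fw}g_m$. By \eqref{eq:uniform} and polarization, $(A,A')_m$ and $g_m(x)$ are continuous in $m$, uniformly on bounded subsets of $\fw$ and on $X_\fw$.

\begin{prop}\label{prop:local}
{\em For each $m_0\in[0,M)$ there are $r,b\in(0,1]$, $c>0$ and a neighborhood $U$ of $m_0$ in $[0,M]$ such that}
\[
F_{r,b}(m)-F_{r,b}(m')\ge c\,(m'^2-m^2)\,\vartheta(m'),\qquad m,m'\in U,\ m<m'.
\]
\end{prop}

\begin{proof}
By Lm.~\ref{lm:ball}(i), we can fix $r$ so that $a:=a_r(m_0)$ exceeds $e^{-4\beta m_0}$ if $m_0>0$, and exceeds $1-c_0$ if $m_0=0$. Let $b:=a-\tau$, with $\tau>0$ so small that $b$ has the same property. Define
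\[
S_\tau:=\{x\in X_\fw:g_{m_0}(x)\ge c_r\tau^2/2\}.
\]
By Lm.~\ref{lm:test}, $F_{r,b}(m_0)\ge c_r\tau^2$. We proceed in three steps.

\smallskip
{\em Claim 1. As $\tau\to0$, the entries $A,A^*,P,Q$ of $x\in S_\tau$ tend strongly to zero in the representation $\pi_{m_0}$, uniformly in $x$.}

Indeed, Lm.~\ref{lm:many} with $a$ in place of $b$, together with \eqref{eq:curv}, gives
\[
0\le g_{m_0}(x)\le\tau\la Q+rP\ra-a\la Q^2+rP^2\ra.
\]
So $\la P^2\ra$ and $\la Q^2\ra$ are $O(\tau)$. By \eqref{eq:curv}, $\la A^*A\ra$ and $\la AA^*\ra$ also tend to zero. The claim follows because $\Omega$ is separating.

\smallskip
{\em Claim 2. Let $g':=\partial g_m|_{m=m_0}$ if $m_0>0$, and $g':=\partial_\xi g_0$ if $m_0=0$. If $\tau$ is small enough, then $\sup_{S_\tau}g'<0$.}

Let $\tilde\omega$ and $c$ be as in Lm.~\ref{lm:ball}(ii) or (iii), with $h:=\tau/c$, and let $\tilde g$ be the corresponding function on $X_\fw$. Then $a_r(\tilde\omega)\le b$, so $\tilde g\le0$ by Lm.~\ref{lm:many}. On the other hand,
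\begin{equation}\label{eq:second}
\tilde g(x)=g_{m_0}(x)+h\,g'(x)+o(h^2)\qquad\text{as }\tau\to0,\text{ uniformly on }S_\tau.
\end{equation}
To see this, note that $g$ is a polynomial without constant term in quantities $(Y,Y')$ and their conjugates, with $Y\in\{1,A,A^*\}$ and $Y'\in\{A,A^*,P,Q\}$. Suppose $m_0>0$. By Prop.~\ref{prop:deriv}(i) and Claim 1, the second derivative of $g_m(x)$ at $m_0$ tends to zero, and the third one is bounded near $m_0$. Hence Taylor's formula gives \eqref{eq:second}. If $m_0=0$, \eqref{eq:second} follows from Lm.~\ref{lm:taylor}, the last assertion of Lm.~\ref{lm:ball}(iii), and Claim 1.

We conclude that $h\,g'(x)\le-c_r\tau^2/2+o(\tau^2)$ on $S_\tau$, which proves the claim. From now on $\tau$ is fixed.

\smallskip
{\em Claim 3. There is $c>0$ such that $\partial g_m\le-c\,\vartheta(m)$ on $S_\tau$, for all $m>0$ close to $m_0$.}

For $m_0>0$ this follows from Claim 2 and Prop.~\ref{prop:deriv}(i). For $m_0=0$, Prop.~\ref{prop:deriv}(ii) gives
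\[
\partial g_m=j(m)\,\partial_\xi g_m+O(1),
\]
and $j(m)\to\infty$ as $m\to0$. So it is enough to show that $\partial_\xi g_m\to\partial_\xi g_0$ uniformly on $X_\fw$. Let $\alpha_s$ be the automorphism of $\fw$ given by $W(f)\mapsto e^{isq(f)}W(f)$. By \eqref{eq:var},
\[
\partial_\xi(Y,Y')_m=-\frac12\frac{d^2}{ds^2}(\alpha_sY,\alpha_sY')_m\Big|_{s=0}.
\]
For contractions $Y,Y'$, the third $s$-derivative is bounded uniformly in $m$, by Lm.~\ref{lm:der}. The second derivative is therefore uniformly approximated by second difference quotients, and these converge uniformly as $m\to0$. This proves the claim.

\smallskip
If $m'$ is close enough to $m_0$, uniform continuity gives $F_{r,b}(m')=\sup_{S_\tau}g_{m'}$. For $x\in S_\tau$ and $m<m'$ close to $m_0$, Claim 3 yields
\[
F_{r,b}(m)\ge g_m(x)\ge g_{m'}(x)+c\,(m'^2-m^2)\,\vartheta(m').
\]
Taking the supremum over $x$ ends the proof.
\end{proof}

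We are now in a position to prove \eqref{eq:main}.

\begin{thm}\label{thm:main}
{\em Let $O\subset\br^4$ be a double cone based at time zero, and let $\beta,M>0$. There are $c,C>0$ such that, for $0\le m<m'\le M$,}
\[
c\,(m'^2-m^2)\log\Big(e+\frac1{m'}\Big)\le\dq\big(\ca_m(O),\ca_{m'}(O)\big)\le C\,(m'^2-m^2)\log\Big(e+\frac1{m'}\Big).
\]
\end{thm}

\begin{proof}
By translation covariance we may assume that $O=O_B$, with $B$ centered at the origin. The upper bound is Thm.~\ref{thm:upper}. Apply Prop.~\ref{prop:local}, with $M+1$ in place of $M$, together with Lm.~\ref{lm:invariant}. By compactness of $[0,M]$, we get the lower bound whenever $m'-m$ is smaller than some $\delta>0$.

The distance is a continuous function of $(m,m')$, by the upper bound and the triangle inequality. So it remains to check that it does not vanish for $m<m'$. Let $b:=e^{-2\beta m'}$. By Lm.~\ref{lm:ball}(i), there is $r$ with $a_r(m')<b<a_r(m)$. Then $F_{r,b}(m')=0$ by Lm.~\ref{lm:many}, and $F_{r,b}(m)>0$ by Lm.~\ref{lm:test}. Lm.~\ref{lm:invariant} concludes the proof.
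\end{proof}

Time translations commute with $H_m$, so the theorem holds also for the time translates of $O$. Dilations give the following consequence.

\begin{cor}\label{cor:scaling}
{\em Let $O$ be a double cone based at time zero and $m>0$. As $\lambda\to0$, the distance between $(\ca_m(\lambda O),\|e^{-\lambda\beta H_m}\cdot\Omega\|)$ and $(\ca_0(O),\Lambda_0)$ lies between two positive multiples of $\lambda^2\log(1/\lambda)$.}
\end{cor}

\begin{proof}
The dilation unitary fixes $\Omega$, maps $\ca_m(\lambda O)$ onto $\ca_{\lambda m}(O)$, and transforms $\lambda H_m$ into $H_{\lambda m}$.
\end{proof}

\section{Arbitrary Bounded Regions}

For a real test function $f$ on $\br^4$, let $U_mf\in L^2(\br^3)$ be the one-particle vector created by the field of mass $m$. Up to a constant, it is $\omega_m^{-1/2}$ times the restriction of $\hat f$ to the mass shell, so it is continuous in $m\ge0$. We now write $W(\zeta):=e^{i(a^*(\zeta)+a(\zeta))}$ and $\Theta_mA:=e^{-\beta H_m}A\Omega$. For a real vector space $\cg$ of test functions supported in a fixed bounded set, let
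\[
\ca_m(\cg):=\{W(U_mf):f\in\cg\}'',\qquad\ck_m(\cg):=\Theta_m(X_{\ca_m(\cg)})\subset\ch^4.
\]
With the maximum norm on $\ch^4$, the set $\ck_m(\cg)$ is compact and isometric to $(X_{\ca_m(\cg)},\Lambda_m)$. For $\cg=C_c^\infty(O,\br)$ we get $\ca_m(O)$, and we write $\ck_m(O)$.

\begin{lm}\label{lm:lsc}
{\em The map $m\mapsto\ck_m(\cg)$ is lower semicontinuous: the distance of any point of $\ck_{m_0}(\cg)$ from $\ck_m(\cg)$ tends to zero as $m\to m_0$.}
\end{lm}

\begin{proof}
Let $\phi(s):=\min(1,s_+)$. Consider the selfadjoint matrices $y_m$ whose entries are fixed linear combinations of operators $W(U_mf)$, $f\in\cg$. By Kaplansky's theorem, the elements $\phi(y_{m_0})$ are strongly dense in $X_{\ca_{m_0}(\cg)}$. Each family $y_m$ is bounded and strongly continuous in $m$, and hence so are $\phi(y_m)$ and $e^{-\beta H_m}$. Thus $\Theta_m\phi(y_m)\to\Theta_{m_0}\phi(y_{m_0})$.
\end{proof}

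Upper semicontinuity may fail. In the coordinates $x_\pm:=x_0\pm|\mathbf x|$, consider
\[
O_*:=\{x_-\in(-1,0),\ x_+\in(1,2)\cup(3,4)\},\qquad\tilde O:=\{x_-\in(-1,0),\ x_+\in(1,4)\}.
\]
A massless spherical wave can pass between the two shells which form $O_*$, while a massive one cannot.

\begin{lm}\label{lm:shells}
{\em There is a real $f\in C_c^\infty(\tilde O)$ such that $W(U_0f)\notin\ca_0(O_*)$, whereas $W(sU_mf)\in\ca_m(O_*)$ for all $m>0$ and $s\in\br$.}
\end{lm}

\begin{proof}
Each $\zeta\in L^2(\br^3)$ defines a distributional solution $\varphi_\zeta(f):=\im\la\zeta,U_mf\ra$ of the Klein-Gordon equation of mass $m$. All real solutions with smooth compactly supported Cauchy data have this form.

Take a nonzero real $G\in C_c^\infty(2,3)$. Then $\varphi:=(G(x_+)-G(x_-))/|\mathbf x|$ is such a solution for $m=0$, say $\varphi=\varphi_\zeta$. It vanishes on $O_*$, but not on $\tilde O$. Choose a rotation invariant $f\in C_c^\infty(\tilde O)$ with $\int f\varphi\neq0$. The operators $W(s\zeta)$, $s\in\br$, commute with $\ca_0(O_*)$, and they do not all commute with $W(U_0f)$. This proves the first assertion.

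Let now $m>0$. By the real Hahn-Banach theorem, $U_mf$ lies in the closure of $U_mC_c^\infty(O_*,\br)$ as soon as $\varphi_\zeta(f)=0$ for every $\varphi_\zeta$ which vanishes on $O_*$. Averaging over rotations, we may assume that $\varphi_\zeta$ is radial. Mollifying in time, we may assume that it is smooth, at the price of shrinking by an arbitrarily small amount the intervals defining $O_*$. The function $\psi:=|\mathbf x|\varphi_\zeta$ then satisfies $4\partial_-\partial_+\psi+m^2\psi=0$. For $x_-$ in the shrunken interval, $\psi$ vanishes near $x_+=3/2$ and $x_+=7/2$. Integrating by parts, we find that the moments $I_n(x_-):=\int_{3/2}^{7/2}x_+^n\psi\,dx_+$ satisfy
\[
m^2I_0=0,\qquad m^2I_n=4n\,I_{n-1}'\quad(n\ge1).
\]
So all the moments vanish, and $\psi=0$ for $3/2\le x_+\le7/2$. Hence $\varphi_\zeta$ vanishes on the support of $f$. The second assertion follows from the strong continuity of $W$.
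\end{proof}

\begin{thm}\label{thm:regions}
{\em (i) For every bounded open $O\subset\br^4$, the map $m\mapsto(\ca_m(O),\Lambda_m)$ is continuous for $\dq$ at all points of a residual subset of $[0,\infty)$.

(ii) For the region $O_*$ and every $\beta>0$,}
\[
\liminf_{m\to0^+}\dq\big(\ca_m(O_*),\ca_0(O_*)\big)>0.
\]
\end{thm}

\begin{proof}
(i) The seminorm $J(A,A'):=\|\Theta_mA+\Theta_{m'}A'\|$ is admissible. So $\dq$ is dominated by the Hausdorff distance between $\ck_m(O)$ and $\ck_{m'}(O)$. By Fort's theorem \cite{Fo}, a lower semicontinuous map into the nonempty compact subsets of a metric space is continuous for the Hausdorff distance at a residual set of points. It applies by Lm.~\ref{lm:lsc}.

(ii) Let $\cg$ be spanned by $C_c^\infty(O_*,\br)$ and the function $f$ of Lm.~\ref{lm:shells}. Then $\ck_m(\cg)=\ck_m(O_*)$ for $m>0$, while there is $z\in\ck_0(\cg)\setminus\ck_0(O_*)$. Let $\eta>0$ be smaller than the distance of $z$ from $\ck_0(O_*)$. Let $n<\infty$ be the largest number of points of $\ck_0(O_*)$ with mutual distances greater than $\eta$.

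Adding $z$ to such a family, we obtain $n+1$ points of $\ck_0(\cg)$ with mutual distances greater than $\eta+3\e$, for some $\e>0$. By Lm.~\ref{lm:lsc}, for all small $m>0$ the set $\ck_m(O_*)$ contains $n+1$ points with mutual distances greater than $\eta+2\e$. If $\dq(\ca_m(O_*),\ca_0(O_*))<\e$, they would correspond to $n+1$ points of $\ck_0(O_*)$ with mutual distances greater than $\eta$. This contradicts the definition of $n$.
\end{proof}

We do not know whether the lower bound of Thm.~\ref{thm:main} holds for all the regions $O_B$. The shape of $B$ enters its proof only through Lm.~\ref{lm:ball}(ii) and (iii). We also do not know whether a discontinuity can occur at a positive mass.

\end{document}
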